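\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\form}{form}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\title{A Ramsey theorem for finite classical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a finite field of characteristic $p$ and a type of form: alternating, quadratic, or Hermitian. We determine which colored configurations of subspaces must appear when a large nondegenerate space is finitely colored. Without a form, the answer is the Graham--Leeb--Rothschild theorem. With a form the direct analog is false, and Brenner, Hubi\v cka, Jahel, and Ne\v set\v ril showed that Ramsey degrees can even be infinite.

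Call a coloring canonical if the color of a subspace is decided by the counts modulo $p$ of short subwords of its reduced echelon matrix. We prove the following.
\begin{enumerate}
\item A finite family of configurations is avoided by some coloring if and only if it is avoided by a canonical one, with subwords of computably bounded length. In particular, all partition relations for these spaces are decidable.
\item In odd characteristic, every finite coloring of the points of a large symplectic space has a monochromatic copy of any given symplectic space.
\end{enumerate}
The statements adapt an idea from the work of Tidor and Zhao on property testing: a dichotomy between arbitrary and canonical colorings. Our proof, like theirs, has an iteration that raises the degree at every step.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Graham, Leeb, and Rothschild~\cite{GLR72} says that if the $k$-dimensional subspaces of a large vector space over a finite field are finitely colored, then some $\ell$-dimensional subspace is monochromatic. The other classical geometries over a finite field arise by adding an alternating, quadratic, or Hermitian form. For these geometries no corresponding theorem has been known.

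The basic problem is as follows. Let $A$ and $B$ be finite-dimensional spaces with forms of the same type, possibly degenerate. A \emph{copy} of $A$ is a subspace isometric to $A$. Let $t(A,B)$ be the least $t$ such that, for every $R$, any $R$-coloring of the copies of $A$ in a sufficiently large nondegenerate space uses at most $t$ colors on some copy of $B$. What is $t(A,B)$, and when is it equal to $1$? Earlier work~\cite{IJ25,BHJN26} gives colorings that bound $t(A,B)$ from below. We solve the problem by showing that one explicit family of colorings always gives the exact value.

Fix a field $\F$ of order $q$ and characteristic $p$. Let $H=\F^2$ be the hyperbolic plane of the chosen type, with form
\[
xy'-yx',\qquad xy,\qquad\text{or}\qquad x\overline{y'}+y\overline{x'}.
\]
Let $V=H\oplus H\oplus\cdots$ be the orthogonal sum of countably many such planes. We write $\omega$ for the form on $H$ and on $V$. Every finite-dimensional space of this type embeds in some $H^n$, and every sufficiently large nondegenerate space contains $H^n$. We therefore work inside $V$. A \emph{coloring} is a map from the finite-dimensional subspaces of $V$ to some $[R]=\{1,\ldots,R\}$.

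\begin{defn}\label{profile}
Let $A\leq V$ have dimension $k$. Write its reduced row echelon basis as the rows of a matrix, and cut this matrix into $k\times2$ blocks $\sigma_1,\sigma_2,\ldots$, one for each summand of $V$. The \textbf{degree-$D$ profile} of $A$ consists of $k$ and the residues
\[
\#\{i_1<\cdots<i_j:\ \sigma_{i_1}=\tau_1,\ldots,\sigma_{i_j}=\tau_j\}\pmod p
\]
for all $j\leq D$ and all nonzero $k\times 2$ matrices $\tau_1,\ldots,\tau_j$. A coloring is \textbf{canonical of degree $D$} if the color of each subspace is a function of its degree-$D$ profile.
\end{defn}

For example, by Lucas' theorem the profile of degree $p^{m-1}$ records how often each nonzero block occurs, modulo $p^m$. Our main result says that, up to any given dimension, every coloring contains all the configurations of some canonical coloring.

\begin{thm}\label{main}
For every $\ell$ there is a computable $D=D(q,\ell)$ with the following property. For every coloring $\chi$ there is a canonical coloring $\Xi$ of degree $D$ such that each $B\leq V$ with $\dim B\leq\ell$ has an isometric embedding $\phi\colon B\to V$ satisfying
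\[
\chi(\phi(A))=\Xi(A)\qquad\text{for all }A\leq B.
\]
\end{thm}

The degree does not depend on the number of colors. A \emph{pattern} is a finite-dimensional $B\leq V$ together with a coloring $\psi$ of its subspaces. A coloring $\chi$ \emph{contains} this pattern if some isometric embedding $\phi$ of $B$ satisfies $\chi(\phi(A))=\psi(A)$ for all $A\leq B$.

\begin{thm}[Dichotomy]\label{dichotomy}
Let $\cH$ be a finite set of $[R]$-colored patterns of dimension at most $\ell$, and let $D=D(q,\ell)$. Exactly one of the following holds, and there is an algorithm that decides which:
\begin{enumerate}[(a)]
\item some canonical $[R]$-coloring of degree $D$ contains no pattern from $\cH$;
\item for all large $n$, every $[R]$-coloring of the subspaces of $H^n$ contains a pattern from $\cH$.
\end{enumerate}
Moreover, if $\dim B\leq\ell$, then $t(A,B)$ is the minimum, over all copies $B'\leq V$ of $B$, of the number of distinct degree-$D$ profiles among the copies of $A$ in $B'$. This number is computable.
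\end{thm}

For colorings of points, that is, of one-dimensional subspaces, the list of canonical colorings can be shortened considerably.

\begin{thm}\label{points}
Let $\chi$ be an $[R]$-coloring of the points of $V$.
\begin{enumerate}[(a)]
\item If $\omega$ is alternating and $q$ is odd, then every finite-dimensional $B\leq V$ has a monochromatic copy.
\item Suppose that $q=p$ and that $\omega$ is alternating or quadratic. For every $\ell$ there are $m=m(p,\ell)$ and $\xi\colon\Z/p^m\Z\to[R]$ such that each $B\leq V$ with $\dim B\leq\ell$ has an isometric embedding $\phi$ with
\[
\chi(\phi(\F v))=\xi\Big(\sum_i (x_iy_i)^{p^{m-1}}\bmod p^m\Big)
\]
for all $v=(x_1,y_1,x_2,y_2,\ldots)\in B$ whose first nonzero coordinate is $1$.
\end{enumerate}
\end{thm}

In (b), the power is taken after lifting $x_iy_i$ to an integer. Its residue does not depend on the lift.

\begin{rem}
The proofs of Theorems~\ref{main} and~\ref{dichotomy} use only that the form on $V$ is the sum of the forms on its summands. They apply unchanged to any finite-dimensional $H$ and any function $\omega\colon H^j\to\F$ that vanishes at the origin, with $D$ depending also on $\dim H$. This covers polynomials and multilinear forms of every degree.
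\end{rem}

We next review the earlier work and then outline the proof.

\subsection{Ramsey theory for spaces with a form}

The \emph{Ramsey degree} of $A$ is $\sup_B t(A,B)$. The usual way to settle the Ramsey theory of a class of structures is to find a precompact Ramsey expansion. This is a finite amount of extra data on each structure, such as an order, on which all colorings can be made to depend. Such an expansion exists exactly when all Ramsey degrees are finite; see~\cite{KPT05,Zuc16} and the survey~\cite{HK25}.

Hubi\v cka, Kone\v cn\'y, and Ne\v set\v ril~\cite{HKN} listed skew-symmetric bilinear forms among the classes for which no such expansion was known. Ivanov and Jaffrennou~\cite{IJ25} proved that symplectic spaces do not have the Ramsey property. Most recently, Brenner, Hubi\v cka, Jahel, and Ne\v set\v ril~\cite[Corollary 6.3]{BHJN26} proved that every nonzero symplectic space over $\F_2$ has infinite Ramsey degree.

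These results exclude an answer of the usual kind, but leave open which partition relations do hold. Theorem~\ref{main} replaces a single expansion by a sequence of them, the profiles of increasing degree. By~\cite{BHJN26} the dependence on $\ell$ cannot be removed, since a fixed $D$ would bound $t(A,B)$ independently of $B$. Theorem~\ref{points}(a) shows that their conclusion for points reverses in odd characteristic, where the Ramsey degree is $1$.

A counterpart over the reals, for colorings of points, is the recent algebraic classification of Euclidean Ramsey sets~\cite{Ope26}.

\subsection{Canonical colorings and property testing}

The shape of our theorems comes from Tidor and Zhao~\cite{TZ19}, whose work on testing linear-invariant properties builds on a paper with Fox~\cite{FTZ19}. They call a coloring of $\F_p^n$ canonical if it depends only on the first nonzero coordinate and on a bounded collection of polynomials. Their patching technique overwrites part of a coloring by a canonical one, and rests on a dichotomy between avoiding patterns canonically and not avoiding them at all. To treat patterns of unbounded complexity, they run a regularity iteration in which the degree grows at every step.

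Each entry of a profile is a polynomial of bounded degree in the coordinates of the echelon basis. For a point, this basis is the vector whose first nonzero coordinate is $1$. Definition~\ref{profile} thus carries their notion over from vectors to subspaces.

\begin{rem}
In the first arXiv version of~\cite{TZ19}, the dichotomy is stated with the collection of polynomials held fixed. For a single quadratic form over $\F_2$, that statement would bound the Ramsey degree of a point by $2$, which is incompatible with~\cite{BHJN26}. Further polynomials must be adjoined, and Theorem~\ref{points}(b) identifies ones that suffice. We use the form of the dichotomy in~\cite{TZ19} but none of its results.
\end{rem}

\subsection{Our contributions}

\subsubsection{Words}
Gowers norms are suited to functions of one vector, while we must handle whole subspaces. In their place we use free groups. We read $\sigma_1\sigma_2\cdots$ as a word and allow inverse letters. We show that any coloring can be made a function of this word (Theorem~\ref{realization}).

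This step uses a chain of idempotent ultrafilters in the manner of Carlson, Hindman, and Strauss~\cite{CHS06}. Inverses are taken in the group attached to a minimal idempotent. Such groups go back to Ellis, and we believe that~\cite{Ope26} also uses them to invert letters. We claim no novelty for this device.

\subsubsection{Rounding}
The main step replaces the infinitely many words by finitely many, in a way that preserves forms and commutes with passing to subspaces (Theorem~\ref{rounding}). We treat one dimension at a time. In each dimension we pass to a deeper finite $p$-group quotient, which raises the degree, and patch the word on every subspace of that dimension.

A patch must not disturb any subspace that does not contain its target. We build patches from a theorem of Kov\'acs~\cite{Kov92} and the commutator trick familiar from Brunnian words and subdirect products (see~\cite{BHMS13}). The difficulty is that the group of possible errors need not be finitely generated, so no finite quotient is known in advance to detect those that cannot be patched. We overcome this by patching the increment caused by each letter, instead of the whole word. The errors then stay in a finitely generated subgroup at every stage.

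Our bound on $D$ is very large, and we give no explicit bound on $n$ in Theorem~\ref{dichotomy}(b). We also do not compute the universal minimal flow of the isometry group of $V$, which would require choices that are coherent as $\ell\to\infty$.

\section{Words and rounding}

This section sets up the notation and states the two results behind Theorem~\ref{main}.

\begin{defn}
A linear map $a\colon\F^k\to\F^n$ is \textbf{echelon} if there are positions $i_1<\cdots<i_k$, called \textbf{pivots}, such that coordinate $i_j$ of $a(v)$ equals $v_j$, and every other coordinate is a linear function of those $v_j$ whose pivots precede it. Echelon maps into $V$ are defined in the same way.
\end{defn}

We use three elementary facts.
\begin{enumerate}[(E1)]
\item Every finite-dimensional subspace is the image of exactly one echelon map, and compositions of echelon maps are echelon. Hence if $a,b$ are echelon and $\im a\subseteq\im b$, then $a=ba'$ for a unique echelon $a'$.
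\item Every echelon map $\F^k\to\F^n$ is a composition of echelon maps $\F^{j-1}\to\F^j$. Indeed, the non-pivot coordinates can be inserted one at a time.
\item Fix a linear order on $\F$ and order $\F^n$ lexicographically. Every echelon map $b$ is increasing: if $v,v'$ first differ in coordinate $j$, then $b(v),b(v')$ first differ at the $j$th pivot, where they equal $v_j,v'_j$. Order the echelon maps $\F^k\to\F^n$ lexicographically by their values on the standard basis. Then $a'\mapsto ba'$ is increasing. Products over echelon maps are always taken in this order.
\end{enumerate}

\begin{defn}
For a finite-dimensional vector space $B$, let $\Phi(B)$ be the group generated by symbols $[\sigma]$, for $\sigma\in\Hom(B,H)$, subject only to $[0]=1$. It is free on the symbols with $\sigma\neq0$. A linear map $g\colon B'\to B$ induces a homomorphism $g^*\colon\Phi(B)\to\Phi(B')$ by $g^*[\sigma]=[\sigma g]$. Let $\form$ be the homomorphism from $\Phi(B)$ to the additive group of forms on $B$ that sends $[\sigma]$ to the pullback $\sigma^*\omega$. Write $\Phi_n=\Phi(\F^n)$.
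\end{defn}

For $A\leq V$ of dimension $k$, let $\iota_A\colon\F^k\to V$ be the echelon map onto $A$. Its components $\sigma_i\in\Hom(\F^k,H)$ are the blocks in Definition~\ref{profile}. Put $w(A)=[\sigma_1][\sigma_2]\cdots\in\Phi_k$. Then
\begin{equation}\label{word}
\form(w(B))=\iota_B^*\omega,\qquad\text{and}\qquad w(A)=a^*w(B)\quad\text{whenever }\iota_A=\iota_Ba.
\end{equation}

For a group $\Gamma$, put $\Gamma^{(0)}=\Gamma$, and let $\Gamma^{(d+1)}$ be generated by the commutators and $p$th powers in $\Gamma^{(d)}$. These subgroups are characteristic and monotone in $\Gamma$, and $\theta(\Gamma^{(d)})=\theta(\Gamma)^{(d)}$ for every homomorphism $\theta$. In particular, for normal subgroups $M,N$ of a group,
\begin{equation}\label{verbal}
(MN)^{(d)}\subseteq MN^{(d)}.
\end{equation}
By Schreier's formula, $\Phi_n/\Phi_n^{(d)}$ is a finite $p$-group of computable order.

\begin{thm}[Rounding]\label{rounding}
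For every $\ell$ there are a computable $d\geq1$ and maps $\rho_n\colon\Phi_n\to\Phi_n$, for $0\leq n\leq\ell$, such that:
\begin{enumerate}[(i)]
\item $a^*\rho_n(x)=\rho_k(a^*x)$ for every echelon $a\colon\F^k\to\F^n$ and every $x\in\Phi_n$;
\item $\form(\rho_n(x))=\form(x)$ for every $x\in\Phi_n$;
\item $\rho_n$ is constant on each coset of $\Phi_n^{(d)}$.
\end{enumerate}
\end{thm}

\begin{thm}[Realization]\label{realization}
For every $[R]$-coloring $\chi$ there are maps $\xi_k\colon\Phi_k\to[R]$, for $k\geq0$, with the following property. For all $n$ and $x\in\Phi_n$ there is an injective linear map $\phi\colon\F^n\to V$ such that $\phi^*\omega=\form(x)$ and
\[
\chi(\im \phi a)=\xi_k(a^*x)\qquad\text{for every echelon }a\colon\F^k\to\F^n.
\]
\end{thm}

\section{Extension lemmas}

Throughout this section $G$ is an arbitrary contravariant functor from finite-dimensional $\F$-vector spaces to groups. We need the results for $G=\Phi$, but the induction passes through other functors. All constants are computable and independent of $G$.

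For $A\leq B$ and $y\in G(B)$, write $y|_A$ for the image of $y$ in $G(A)$. We say that $y$ \textbf{vanishes} on $A$ if $y|_A=1$. Let $\Br(A)$ be the normal subgroup of elements of $G(A)$ that vanish on every proper subspace of $A$. If $\delta\in\Br(A)$ and $g\colon B\to A$ is not surjective, then $g^*\delta=1$, because $g$ factors through its image.

\subsection{Subspaces of one dimension}

We use the following theorem; see also~\cite{Kuh15}.

\begin{thm}[Kov\'acs~\cite{Kov92}]\label{kovacs}
Let $A$ be a nonzero finite-dimensional $\F$-vector space. In the monoid algebra of $(\End A,\circ)$ over $\Z[1/p]$, the ideal spanned by the singular maps has an identity element.
\end{thm}

Subtract this element from $1$ and clear denominators. The coefficients of the result give a function $\nu\colon\End A\to\Z$ such that $\nu(\Id)$ is a power of $p$ and $\nu$ is zero on all other invertible maps. The product of this element with a projection onto a proper subspace $A'$ is zero. Thus
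\begin{equation}\label{nu}
\sum_{\beta:\ \beta|_{A'}=\beta_0}\nu(\beta)=0\qquad\text{for all }A'\lneq A\text{ and }\beta_0\in\Hom(A',A).
\end{equation}

\begin{lemma}\label{isolate}
For every $n$ there is $d_1$ such that the following holds whenever $0\neq A\leq B$ and $\dim B\leq n$. Every $\delta\in\Br(A)^{(d_1)}$ equals $y|_A$ for some $y\in G(B)$ that vanishes on every subspace $A'\neq A$ with $\dim A'\leq\dim A$.
\end{lemma}

\begin{proof}
Let $k=\dim A$, and let $A_1,\ldots,A_M$ be the $k$-dimensional subspaces of $B$. Let $\Lambda\leq G(B)$ consist of the elements that vanish on all subspaces of dimension less than $k$. Restriction maps $\Lambda$ onto a subgroup $J$ of $\Pi=\prod_i\Br(A_i)$. It suffices to show that $\Pi^{(d_1)}\subseteq J$. Note that $g^*\delta\in\Lambda$ for all $g\in\Hom(B,A_i)$ and $\delta\in\Br(A_i)$. Let $\Pi=\Pi_1\geq\Pi_2\geq\cdots$ be the lower central series.

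\textbf{Commutators.} Fix $i$. For $j\neq i$, choose a projection $g_j\colon B\to A_i$ that kills a vector of $A_j\setminus A_i$. Let $g_i$ be any projection onto $A_i$. For $\delta_1,\ldots,\delta_M\in\Br(A_i)$, the iterated commutator $[g_1^*\delta_1,\ldots,g_M^*\delta_M]$ restricts to $[\delta_1,\ldots,\delta_M]$ on $A_i$. It vanishes on each other $A_j$, since its $j$th entry does. Hence $\Pi_M\subseteq J$.

\textbf{Powers.} Fix $i$ and $\delta\in\Br(A_i)$. Take $\nu$ as above for $A_i$, and form the product, in any order,
\[
y=\prod_{g\in\Hom(B,A_i)}(g^*\delta)^{\nu(g|_{A_i})}\in\Lambda.
\]
In the abelianization of $\Br(A_j)$,
\[
y|_{A_j}=\sum_{\gamma\colon A_j\to A_i\text{ bijective}}\Big(\sum_{g:\ g|_{A_j}=\gamma}\nu(g|_{A_i})\Big)\gamma^*\delta.
\]
Suppose $j\neq i$. As $g$ runs over the extensions of $\gamma$, the map $g|_{A_i}$ runs equally often over the endomorphisms that agree with $\gamma$ on $A_i\cap A_j$. So each inner sum is zero by~\eqref{nu}. For $j=i$, the right side is $\nu(\Id)\,|\Hom(B/A_i,A_i)|\,\delta=p^e\delta$, where $e$ is bounded in terms of $n$ and may be taken independent of $i$. Thus the image of $J$ in $\Pi/\Pi_2$ contains all $p^e$th powers.

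\textbf{Conclusion.} The $s$-fold commutator map $(\Pi/\Pi_2)^s\to\Pi_s/\Pi_{s+1}$ is multilinear, and its values generate the target. Therefore the image of $J\cap\Pi_s$ in $\Pi_s/\Pi_{s+1}$ contains all $p^{es}$th powers. The subgroup $J\Pi_{s+1}$ is normal in $J\Pi_s$, and the quotient is then abelian of exponent dividing $p^{es}$. So $(J\Pi_s)^{(es)}\subseteq J\Pi_{s+1}$. Since $J\Pi_1=\Pi$ and $J\Pi_M=J$, we obtain $\Pi^{(eM^2)}\subseteq J$.
\end{proof}

\subsection{Families of subspaces}

A \textbf{complex} in $B$ is a nonempty set $\cD$ of subspaces that is closed under taking subspaces. Let $N(\cD)$ be the normal subgroup of elements of $G(B)$ that vanish on every member of $\cD$.

\begin{lemma}\label{split}
For every $n$ there is $d_2$ such that, whenever $\dim B\leq n$, any two complexes $\cD,\cD'$ in $B$ satisfy
\[
N(\cD\cap\cD')^{(d_2)}\subseteq N(\cD)N(\cD').
\]
\end{lemma}

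\begin{proof}
Take $d_1$ from Lemma~\ref{isolate}. We first claim that, for $0\neq A\leq B$, every element of $\Br(A)^{(nd_1)}$ extends to an element of $G(B)$ that vanishes on all subspaces not containing $A$.

Let $k=\dim A$. Let $K_j\leq G(B)$ consist of the elements that vanish on all subspaces of dimension at most $j$ not containing $A$. Lemma~\ref{isolate} gives $K_k|_A\supseteq\Br(A)^{(d_1)}$. Now let $j>k$ and $y\in K_{j-1}^{(d_1)}$. If $C\not\supseteq A$ has dimension $j$, then $K_{j-1}|_C\subseteq\Br(C)$, and so $y|_C\in\Br(C)^{(d_1)}$. Extend each such $y|_C$ by Lemma~\ref{isolate}, and multiply $y$ by the inverses of these extensions. The result lies in $K_j$ and has the same restriction to $A$ as $y$. Thus $K_j|_A\supseteq(K_{j-1}|_A)^{(d_1)}$, which proves the claim.

List $\cD\setminus\cD'$ as $A_1,\ldots,A_t$ in order of nondecreasing dimension, and put $\cD_i=(\cD\cap\cD')\cup\{A_1,\ldots,A_i\}$. Let $y\in N(\cD_{i-1})^{(nd_1)}$. Every proper subspace of $A_i$ lies in $\cD_{i-1}$, so $y|_{A_i}\in\Br(A_i)^{(nd_1)}$. Let $z$ be the extension of $y|_{A_i}$ given by the claim. No member of $\cD_{i-1}\cup\cD'$ contains $A_i$. Hence $z\in N(\cD')$ and $yz^{-1}\in N(\cD_i)$.

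It follows that, modulo $N(\cD')$, the group $N(\cD_{i-1})^{(nd_1)}$ is contained in $N(\cD_i)$. Iterating proves the lemma, since $t$ is at most the number of subspaces of $\F^n$.
\end{proof}

\subsection{Coherent extensions}

So far we have made a separate choice in each ambient space. We now make the choices compatible with all echelon maps.

\begin{lemma}\label{coherent}
For all $k\geq1$ and $c\geq0$ there is $d_3=d_3(k,c)$ such that the following holds. For every $\delta\in\Br(\F^k)^{(d_3)}$ there are elements $\epsilon_a(\delta)\in G(\F^n)^{(1)}$, one for each echelon $a\colon\F^k\to\F^n$ with $n\leq k+c$, such that $\epsilon_{\Id}(\delta)=\delta$ and, for every echelon map $b$ into $\F^n$,
\begin{equation}\label{eps}
b^*\epsilon_a(\delta)=
\begin{cases}
\epsilon_{a'}(\delta)&\text{if }a=ba',\\
1&\text{if }\im a\not\subseteq\im b.
\end{cases}
\end{equation}
For $\delta=1$ we may take all these elements to be $1$.
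\end{lemma}

\begin{proof}
We induct on $c$, for all $k$ and $G$ at once. For $c=0$ take $d_3=1$.

Let $c\geq1$ and $A=\F^k$. Define a functor $G'$ by $G'(C)=G(A\oplus C)$, and write $\Br'$ for the groups $\Br$ associated with $G'$. Call a sequence $y=(y_0,\ldots,y_c)$, with $y_i\in G'(\F^i)$, \emph{coherent} if $b^*y_i=y_j$ for every echelon $b\colon\F^j\to\F^i$. The coherent sequences form a group.

Put $e=\max_{1\leq i\leq c}d_3(i,c-i)$. For $1\leq i\leq c$ and $z\in\Br'(\F^i)^{(e)}$, apply the induction hypothesis to $G'$ and set
\[
\tilde z_n=\prod_{a\colon\F^i\to\F^n\text{ echelon}}\epsilon_a(z)\qquad(0\leq n\leq c).
\]
By~\eqref{eps}, (E1), and (E3), the sequence $\tilde z$ is coherent. Also $\tilde z_i=z$, and $\tilde z_j=1$ for $j<i$.

Let $Y_i$ be the group of coherent sequences such that, for each $j\leq i$, the element $y_j\in G(A\oplus\F^j)$ vanishes on all subspaces not containing $A$. Let $I_i\leq\Br(A)$ be the image of $Y_i$ under $y\mapsto y_0$. Pulling back along the projections $A\oplus\F^j\to A$ shows that $I_0=\Br(A)$. With $d_2$ taken from Lemma~\ref{split} for dimension $k+c$, we claim that
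\begin{equation}\label{images}
I_i\supseteq I_{i-1}^{(d_2+e)}\qquad(1\leq i\leq c).
\end{equation}

In $A\oplus\F^i$, let $\cD$ be the complex of subspaces not containing $A$. Let $\cD'$ be the complex of subspaces lying in $A\oplus C$ for some $C\lneq\F^i$. Then $N(\cD')=\Br'(\F^i)$. If $y\in Y_{i-1}$, then coherence, applied to the echelon map onto each such $C$, gives $y_i\in N(\cD\cap\cD')$. So for $y\in Y_{i-1}^{(d_2+e)}$, Lemma~\ref{split} and~\eqref{verbal} give
\[
y_i\in\big(N(\cD)N(\cD')\big)^{(e)}\subseteq N(\cD)\,\Br'(\F^i)^{(e)}.
\]
Choose $z\in\Br'(\F^i)^{(e)}$ with $y_iz^{-1}\in N(\cD)$. Then $y\tilde z^{-1}$ lies in $Y_i$ and has the same first term as $y$. This proves~\eqref{images}.

Put $d_3=c(d_2+e)+1$. Given $\delta\in\Br(A)^{(d_3)}\subseteq I_c^{(1)}$, choose $y\in Y_c^{(1)}$ with $y_0=\delta$, taking $y=1$ if $\delta=1$. For an echelon $a\colon\F^k\to\F^n$, let $\kappa_a$ be the echelon map onto the space of vectors that are zero at the pivots of $a$. The map
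\[
\theta_a\colon A\oplus\F^{n-k}\to\F^n,\qquad\theta_a(v,v')=a(v)+\kappa_a(v'),
\]
is an isomorphism. Define $\epsilon_a(\delta)=(\theta_a^{-1})^*y_{n-k}$.

This element lies in $G(\F^n)^{(1)}$ and vanishes on all subspaces not containing $\im a$. Also $\epsilon_{\Id}(\delta)=\delta$. Finally, suppose that $a=ba'$. The coordinates of $b(v)$ at the pivots of $a$ are the coordinates of $v$ at the pivots of $a'$. Hence $\im b\kappa_{a'}\subseteq\im\kappa_a$, and (E1) gives $b\kappa_{a'}=\kappa_ab'$ with $b'$ echelon. Thus $b\theta_{a'}=\theta_a(\Id\oplus b')$, and the coherence of $y$ gives $b^*\epsilon_a(\delta)=\epsilon_{a'}(\delta)$.
\end{proof}

\section{Patching}

We now prove Theorem~\ref{rounding}. Fix $\ell$ and take $G=\Phi$.

\begin{defn}
A \textbf{partial rounding of depth $d$} is a family $(\rho_n)_{n\leq\ell}$ that satisfies (i) and (ii) of Theorem~\ref{rounding}, together with
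\begin{equation}\label{partial}
\rho_n(gx)=\rho_n(g)\rho_n(x)\qquad\text{for all }g\in\Phi_n^{(d)}\text{ and }x\in\Phi_n.
\end{equation}
It is \textbf{complete up to dimension $k$} if $\rho_n(\Phi_n^{(d)})=\{1\}$ for all $n\leq k$.
\end{defn}

A partial rounding has $\rho_n(1)=1$. We describe it through its \textbf{increments}
\[
c_n(x,\sigma)=\rho_n(x)^{-1}\rho_n(x[\sigma]),\qquad x\in\Phi_n,\quad\sigma\in\Hom(\F^n,H).
\]

\begin{lemma}\label{increments}
A family $(c_n)_{n\leq\ell}$ with values in the groups $\Phi_n$ is the family of increments of a partial rounding of depth $d$ if and only if:
\begin{enumerate}[(C1)]
\item $c_n(x,0)=1$;
\item $a^*c_n(x,\sigma)=c_k(a^*x,\sigma a)$ for every echelon $a\colon\F^k\to\F^n$;
\item $\form(c_n(x,\sigma))=\sigma^*\omega$;
\item $c_n(x,\sigma)$ depends on $x$ only through its coset modulo $\Phi_n^{(d)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
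Necessity is immediate. Conversely, the Cayley graph of $\Phi_n$ is a tree. So there is a unique $\rho_n$ with $\rho_n(1)=1$ and $\rho_n(x[\sigma])=\rho_n(x)c_n(x,\sigma)$ for all $x$ and all $\sigma\neq0$. By (C1) this recursion also holds for $\sigma=0$.

By (C2), the functions $x\mapsto a^*\rho_n(x)$ and $x\mapsto\rho_k(a^*x)$ have the same increments. They agree at $1$, so they are equal. In the same way, (C3) gives $\form\circ\rho_n=\form$, and (C4) gives $\rho_n(g)^{-1}\rho_n(gx)=\rho_n(x)$ for $g\in\Phi_n^{(d)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rounding}]
Since $\Phi_0$ is trivial, the identity maps form a partial rounding of depth $1$ that is complete up to dimension $0$. Suppose that $1\leq k\leq\ell$ and that $\rho$ has depth $d$ and is complete up to dimension $k-1$. Put $e=d_3(k,\ell-k)$ and $d'=d+e$. We construct a partial rounding $\rho'$ of depth $d'$ that is complete up to dimension $k$.

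\textbf{Raise the depth.} By~\eqref{partial}, $\rho_k$ is a homomorphism on $\Phi_k^{(d)}$. For $g$ in this subgroup and an echelon $a\colon\F^j\to\F^k$ with $j<k$, we have $a^*\rho_k(g)=\rho_j(a^*g)=1$. So $\rho_k(\Phi_k^{(d)})\subseteq\Br(\F^k)$, and therefore
\[
\rho_k(\Phi_k^{(d')})\subseteq\Delta:=\Br(\F^k)^{(e)}.
\]
The subgroup $\Delta$ is normal in $\Phi_k$.

Choose a representative $\bar x$ for each coset $\Phi_k^{(d')}x$, with $\bar1=1$, and put $s(x)=\rho_k(\bar x)$. By~\eqref{partial}, $s(x)\equiv\rho_k(x)$ modulo $\Delta$. Hence
\[
\delta(x,\sigma):=c_k(x,\sigma)^{-1}s(x)^{-1}s(x[\sigma])
\]
lies in $\Delta$. It depends on $x$ only modulo $\Phi_k^{(d')}$, and $\delta(x,0)=1$.

\textbf{Patch the increments.} Fix the elements $\epsilon_a(\delta)$ of Lemma~\ref{coherent} for every $\delta\in\Delta$. For $n\leq\ell$, define
\[
c'_n(x,\sigma)=c_n(x,\sigma)\prod_{a\colon\F^k\to\F^n\text{ echelon}}\epsilon_a\big(\delta(a^*x,\sigma a)\big).
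\]
Condition (C1) holds because $\epsilon_a(1)=1$. Condition (C3) holds because the new factors lie in $\Phi_n^{(1)}$, on which $\form$ is zero. Condition (C4) holds at depth $d'$ because $a^*\Phi_n^{(d')}\subseteq\Phi_k^{(d')}$.

For (C2), apply $b^*$ for an echelon $b\colon\F^{n'}\to\F^n$. By~\eqref{eps}, only the factors with $a=ba'$ survive. They become $\epsilon_{a'}(\delta(a'^*b^*x,\sigma ba'))$, and by (E3) they appear in the correct order. So $b^*c'_n(x,\sigma)=c'_{n'}(b^*x,\sigma b)$.

Let $\rho'$ be the partial rounding given by Lemma~\ref{increments}. For $n<k$ the product is empty, so $\rho'_n=\rho_n$. For $n=k$ we have $c'_k(x,\sigma)=s(x)^{-1}s(x[\sigma])$, so $\rho'_k=s$. Thus $\rho'$ is complete up to dimension $k$.

After $\ell$ steps we reach a partial rounding that is complete up to dimension $\ell$. By~\eqref{partial}, it satisfies (iii).
\end{proof}

\section{Realizing words}

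We use the following standard facts~\cite[Chapters 1 and 2]{HS12}. Let $S$ be a nonempty compact Hausdorff semigroup in which $y\mapsto yz$ is continuous for each $z$. Then $S$ contains an idempotent. Order the idempotents by $e\leq f$ if $e=ef=fe$. Every idempotent lies above a minimal one. If $e$ is minimal, then $eSe$ is a group, and it is contained in every nonempty two-sided ideal of $S$.

Let $V_{>N}$ be the sum of all but the first $N$ summands of $V$. Let $S(B)$ be the set of ultrafilters on $\Hom(B,V)$ that contain $\Hom(B,V_{>N})$ for every $N$. Define a product by
\[
X\in yz\iff\{\phi:\{\psi:\phi+\psi\in X\}\in z\}\in y.
\]
This makes $S(B)$ a semigroup as above. Its identity $1$ is the principal ultrafilter at $0$. A linear map $g\colon B'\to B$ induces, through $\phi\mapsto\phi g$, a continuous homomorphism $g^*\colon S(B)\to S(B')$. Write $S_n=S(\F^n)$.

The next lemma is a version for vector spaces of the chain of idempotents in~\cite{CHS06}.

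\begin{lemma}\label{idempotents}
There are minimal idempotents $e_n\in S_n$ such that $a^*e_n=e_k$ for every echelon $a\colon\F^k\to\F^n$.
\end{lemma}

\begin{proof}
By (E2), it suffices to treat $k=n-1$. Say that an echelon $a\colon\F^{n-1}\to\F^n$ has \emph{type $j$} if its non-pivot position is $j$. Let $\pi_i$ denote deletion of the $i$th coordinate. If $a$ has type $j$, then
\begin{equation}\label{faces}
\pi_ja=\Id,\qquad\pi_ia=a'\pi_{i-1}\quad(i>j),
\end{equation}
for an echelon $a'\colon\F^{n-2}\to\F^{n-1}$.

Start with $e_0=f_{0,1}=1$. For each $n\geq1$ we construct idempotents
\[
1=f_{n,n+1}\geq f_{n,n}\geq\cdots\geq f_{n,1}\geq e_n
\]
such that, for every $a$ of type $j$,
\begin{equation}\label{chain}
a^*f_{n,i}=
\begin{cases}
f_{n-1,i-1}&\text{if }j<i,\\
e_{n-1}&\text{if }j\geq i.
\end{cases}
\end{equation}
This holds for $i=n+1$. Given $f=f_{n,i+1}$, put $x_{n,i}=f\,(\pi_i^*e_{n-1})\,f$, and let $Z_{n,i}$ be the smallest closed subsemigroup containing $x_{n,i}$. We will choose an idempotent $y_{n,i}\in Z_{n,i}$ and set $f_{n,i}=fy_{n,i}$. The closed subsemigroup $S_nf$ contains $Z_{n,i}$, so $y_{n,i}f=y_{n,i}$. It follows that $f_{n,i}$ is an idempotent below $f$.

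If $i=1$, choose any idempotent $y_{n,1}\in Z_{n,1}$. Suppose $i>1$. For every $a$ of type $j<i$, equation~\eqref{faces} and the induction hypothesis give
\[
a^*x_{n,i}=f_{n-1,i}\,(\pi_{i-1}^*e_{n-2})\,f_{n-1,i}=x_{n-1,i-1}.
\]
These continuous homomorphisms $a^*$ therefore all coincide on $Z_{n,i}$, and their common image contains $Z_{n-1,i-1}$. The elements of $Z_{n,i}$ that they send to $y_{n-1,i-1}$ form a nonempty closed subsemigroup. Choose $y_{n,i}$ in it. This gives~\eqref{chain} for $j<i$.

For $j=i$ we have $a^*x_{n,i}=f_{n-1,i}e_{n-1}f_{n-1,i}=e_{n-1}$. So $a^*$ is constant on $Z_{n,i}$, and $a^*f_{n,i}=f_{n-1,i}e_{n-1}=e_{n-1}$. For $j>i$, the idempotent $a^*f_{n,i}$ lies below $a^*f=e_{n-1}$, and so equals it by minimality.

Finally, let $e_n$ be a minimal idempotent below $f_{n,1}$. For every $a$, we have $a^*e_n\leq a^*f_{n,1}=e_{n-1}$, and minimality again gives equality.
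\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
For $y\in S_n$, let $\form(y)$ be the value taken by $\phi^*\omega$ for $y$-almost all $\phi$. For fixed $\phi$ and $z\in S_n$, $z$-almost every $\psi$ is supported on summands that $\phi$ does not use. For such $\psi$,
\[
(\phi+\psi)^*\omega=\phi^*\omega+\psi^*\omega,\qquad\ker(\phi+\psi)=\ker\phi\cap\ker\psi.
\]
The first identity shows that $\form$ is a homomorphism on $S_n$, so $\form(e_n)=0$. The second shows that the ultrafilters concentrated on injective maps form a two-sided ideal. This ideal is nonempty by compactness, so it contains the group $e_nS_ne_n$.

Fix a nonprincipal ultrafilter on the positive integers. For $\sigma\in\Hom(\F^n,H)$, let $\langle\sigma\rangle\in S_n$ be its image under the map that sends $i$ to $\sigma$ placed in the $i$th summand. Then $\langle0\rangle=1$, $g^*\langle\sigma\rangle=\langle\sigma g\rangle$, and $\form\langle\sigma\rangle=\sigma^*\omega$. Define group homomorphisms
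\[
h_n\colon\Phi_n\to e_nS_ne_n,\qquad h_n[\sigma]=e_n\langle\sigma\rangle e_n.
\]
Checking on generators gives $\form\circ h_n=\form$. By Lemma~\ref{idempotents}, it also gives $a^*h_n=h_ka^*$ for every echelon $a\colon\F^k\to\F^n$.

For $x\in\Phi_k$, let $\xi_k(x)$ be the value taken by $\chi(\im\phi)$ for $h_k(x)$-almost all $\phi$. Now let $x\in\Phi_n$. Each of the finitely many requirements in the theorem holds for $h_n(x)$-almost all $\phi$. Hence some $\phi$ satisfies all of them.
\end{proof}

\section{Proof of the Ramsey theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $d$ and $\rho$ from Theorem~\ref{rounding}, and the maps $\xi_k$ from Theorem~\ref{realization}. For $A\leq V$ of dimension $k\leq\ell$, define
\begin{equation}\label{Xi}
\Xi(A)=\xi_k\big(\rho_k(w(A))\big).
\end{equation}
Give all larger subspaces the color $1$.

The value $\Xi(A)$ depends only on the image of $w(A)$ in the finite $p$-group $T_k=\Phi_k/\Phi_k^{(d)}$. Let $D=\max_{k\leq\ell}|T_k|$. The augmentation ideal of $\F_p[T_k]$ is nilpotent and has dimension less than $D$, so its $D$th power is zero. Therefore, in $\F_p[T_k]$,
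\[
w(A)=\prod_i\big(1+([\sigma_i]-1)\big)=\sum_{j=0}^{D}\ \sum_{i_1<\cdots<i_j}([\sigma_{i_1}]-1)\cdots([\sigma_{i_j}]-1).
\]
This is the Magnus expansion, as used for languages recognized by $p$-groups~\cite{Eil76}. Its right side is determined by the degree-$D$ profile of $A$. Thus $\Xi$ is canonical of degree $D$.

Let $B\leq V$ have dimension $n\leq\ell$. Apply Theorem~\ref{realization} to $x=\rho_n(w(B))$, obtaining $\phi_0\colon\F^n\to V$. By Theorem~\ref{rounding}(ii) and~\eqref{word}, we have $\phi_0^*\omega=\iota_B^*\omega$. So $\phi=\phi_0\iota_B^{-1}$ is an isometric embedding of $B$. For $A\leq B$, write $\iota_A=\iota_Ba$ with $a\colon\F^k\to\F^n$ echelon. Then
\[
\chi(\phi(A))=\xi_k\big(a^*\rho_n(w(B))\big)=\xi_k\big(\rho_k(w(A))\big)=\Xi(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Clearly (a) and (b) cannot both hold. If (b) fails, then by compactness some $[R]$-coloring $\chi$ of the subspaces of $V$ contains no pattern from $\cH$. Every pattern of dimension at most $\ell$ in the coloring $\Xi$ of Theorem~\ref{main} is contained in $\chi$. So (a) holds.

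Let $t$ be the minimum in the statement. Coloring each copy of $A$ by its profile shows that $t(A,B)\geq t$. Conversely, extend any finite coloring of the copies of $A$ in $V$ to all subspaces. Applying Theorem~\ref{main} to a minimizing $B'$ gives a copy of $B$ with at most $t$ colors. By compactness, $t(A,B)\leq t$.

It remains to reduce both questions to a finite search. Suppose that $B$ and $B'$ have the same degree-$D$ profile. Then $\iota_{B'}\iota_B^{-1}$ is an isometry, since the counts of single blocks modulo $p$ determine the form. It also preserves the profiles of all subspaces, since each subword count for $(\sigma_ia)_i$ is a sum of subword counts for $(\sigma_i)_i$. So it suffices to examine one subspace with each profile.

Let $B$ have dimension at most $\ell$. To each $i\geq0$ attach a state, consisting of the number of pivots in the first $i$ blocks and the counts modulo $p$ of the subwords of $\sigma_1,\ldots,\sigma_i$ that appear in Definition~\ref{profile}. The counts at $i+1$ are determined by those at $i$ and by $\sigma_{i+1}$. If $i<i'$ have the same state, then deleting blocks $i+1,\ldots,i'$ removes no pivot and leaves an echelon matrix with the same profile. Hence every profile that occurs in dimension at most $\ell$ occurs inside $H^{n_0}$, where $n_0$ is the computable number of possible states. Finally, there are only finitely many ways to assign colors from $[R]$ to these profiles.
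\end{proof}

\begin{proof}[Proof of Theorem~\ref{points}]
Fix $\ell\geq1$, with $\ell\geq\dim B$ in part (a), and take $d$ and $\rho$ as above. Suppose that $u\in\Phi(H)$ satisfies $\form(u)=\omega$. The substitution $E[\sigma]=\sigma^*u$ defines endomorphisms of the groups $\Phi_n$ that preserve $\form$ and commute with every $g^*$. So for each $N$, the maps $\rho_n\circ E^N$ also satisfy Theorem~\ref{rounding}, and we may use them in~\eqref{Xi}. The color $\Xi(A)$ of a point then depends only on the image of $E^Nw(A)$ in $T=\Phi_1/\Phi_1^{(d)}$. We identify $\Hom(\F,H)$ with $H$, so that $\Phi_1$ is generated by the symbols $[h]$ with $h\in H$.

(a) Identify $H$ with $\F_{q^2}$ as a vector space over $\F$. Let $O^+$ be the set of maps $h\mapsto\alpha h$, and $O^-$ the set of maps $h\mapsto\alpha h^q$, where $\alpha^{q+1}=1$. These maps have determinant $1$ and $-1$, respectively. Put
\[
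u=\Big(\prod_{g\in O^+}[g]\prod_{g\in O^-}[g]^{-1}\Big)^{(p+1)/2}.
\]
Since $g^*\omega=\det(g)\,\omega$, we have $\form(u)=(p+1)(q+1)\omega=\omega$.

For $h\neq0$, evaluation at $h$ maps each of $O^+$ and $O^-$ bijectively onto the set of elements of norm $h^{q+1}$. Thus $E[h]$ lies in the commutator subgroup, and $E(\Phi_1)\subseteq\Phi_1^{(1)}$. By induction, $E^d(\Phi_1)\subseteq\Phi_1^{(d)}$. With $N=d$, the coloring $\Xi$ is therefore constant on points.

(b) Take $m=d$, so that the exponent of $T$ divides $p^m$. Let $\tau\colon\F_p\to\Z/p^m\Z$ be the multiplicative map $c\mapsto c^{p^{m-1}}$. Define
\[
\mu(c)=\big((p-1)\tau(c)\big)^{-1}\quad(c\neq0),\qquad\mu(0)=-\sum_{c\neq0}\mu(c).
\]
For odd $p$ we have $\mu(0)=0$, since $\mu(-c)=-\mu(c)$ for $c\neq0$. In the free $\Z/p^m\Z$-module on the set $\F_p$,
\begin{equation}\label{eigen}
\sum_c\mu(c)[cx]=\tau(x)\sum_c\mu(c)[c]\qquad(x\in\F_p).
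\end{equation}
Indeed, both sides are zero for $x=0$, and the case $x=1$ is trivial. In the remaining cases $p$ is odd, and we substitute $c\mapsto c/x$.

Let $u=\prod_{c,c'}[\diag(c,c')]^{n(c,c')}$, where the $n(c,c')$ are integers congruent to $\mu(c)\mu(c')$. For both types of form, $\diag(c,c')^*\omega=cc'\omega$. Also $\sum_c\mu(c)c=1$ in $\F_p$. Hence $\form(u)=\omega$. Applying~\eqref{eigen} in each coordinate gives
\[
E[(x,y)]=\tau(xy)\,E[(1,1)]
\]
in the abelianization $T^{\mathrm{ab}}$.

Choose $N\geq1$ such that $E^N$ is idempotent on the finite group $T$. Then $T'=E^N(T)$ is a retract of $T$. So its abelianization embeds in $T^{\mathrm{ab}}$, with image the cyclic group generated by $E^N[(1,1)]$. A finite $p$-group with cyclic abelianization is cyclic, so $T'$ itself embeds in $T^{\mathrm{ab}}$. For $v$ as in the statement, the element $E^Nw(\F v)$ of $T$ is therefore determined by its image in $T^{\mathrm{ab}}$, which is
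\[
\Big(\sum_i\tau(x_iy_i)\Big)E^N[(1,1)].
\]
Thus $\Xi(\F v)$ is a function of $\sum_i\tau(x_iy_i)$, as required.
\end{proof}

\end{document}
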